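\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rist}{\operatorname{rist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Ascending $L$-presentations]{Ascending $L$-presentations of the Gupta--Sidki and Grigorchuk groups}
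\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20E08, 20F05. Secondary: 20J05, 68Q45}
\keywords{branch group, $L$-presentation, Schur multiplier, substitution}

\begin{abstract}
A group has a finite ascending $L$-presentation if its relations are obtained from finitely many words by iterating finitely many substitutions. We prove that the Gupta--Sidki $3$-group has no such presentation, which answers a question of Bartholdi, Grigorchuk and \v{S}uni\'c. We also prove that the Grigorchuk group $G_\omega$ has one if and only if the sequence $\omega$ is periodic or eventually constant. In contrast, $G_\omega$ has a finite, possibly nonascending, $L$-presentation whenever $\omega$ is fixed by a primitive substitution on three letters.
\end{abstract}

\maketitle

\section*{Introduction}

The classical branch groups are not finitely presented, but their relations often have a short recursive description. The model is Lysenok's presentation \cite{Lys} of the first Grigorchuk group,
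\[
\mathfrak G=\langle a,c,d\mid \sigma^n(a^2),\ \sigma^n((ad)^4),\ \sigma^n((adacac)^4),\ n\geq 0\rangle,
\]
where $\sigma$ is the substitution $a\mapsto aca$, $c\mapsto cd$, $d\mapsto c$.

Bartholdi \cite{Bar} turned this example into a definition. A \emph{finite $L$-presentation} $\langle S\mid Q\mid\Phi\mid R\rangle$ consists of a finite set $S$, finite subsets $Q$ and $R$ of the free group on $S$, and a finite set $\Phi$ of endomorphisms of that free group. It defines the group with generators $S$ and relators
\[
Q\cup\{\varphi(r)\mid r\in R,\ \varphi\in\Phi^*\},
\]
where $\Phi^*$ is the monoid generated by $\Phi$. The presentation is \emph{ascending} if $Q$ is empty. In that case the substitutions induce endomorphisms of the group. Ascending presentations have been used, for example,
\begin{itemize}
\item in \cite{Gri98} to construct a finitely presented amenable group that is not elementary amenable;
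\item in \cite{Gri99,Har10} to study Schur multipliers;
\item in \cite{BEH} to compute nilpotent quotients.
\end{itemize}

Among the open problems in their survey \cite{BGS}, Bartholdi, Grigorchuk and \v{S}uni\'c ask which spinal groups have finite $L$-presentations and which have finite ascending ones. They single out the Gupta--Sidki $3$-group \cite{GS}. This group is finitely $L$-presented \cite{Sid1,Bar}. Hartung \cite[Sec.\ 2]{Har12} notes that he knows no finite ascending presentation for it, and no finitely $L$-presented group for which such a presentation has been ruled out. Our first result settles this case.

\begin{introtheorem}[Thm.\ \ref{thm:GS}]\label{A}
The Gupta--Sidki $3$-group has no finite ascending $L$-presentation.
\end{introtheorem}

The other standard examples of spinal groups are Grigorchuk's groups $G_\omega$, indexed by sequences $\omega$ over three letters \cite{Gri84}. The group $\mathfrak G$ corresponds to $\omega=012012\cdots$. For this family we obtain a complete answer in the ascending case. Throughout, \emph{periodic} means purely periodic.

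\begin{introtheorem}[Thm.\ \ref{thm:G}]\label{B}
The group $G_\omega$ has a finite ascending $L$-presentation if and only if $\omega$ is periodic or eventually constant.
\end{introtheorem}

Thus a preperiod of length one is already an obstruction. It follows that having a finite ascending $L$-presentation is not a commensurability invariant (Corollary \ref{cor:comm}). Once fixed relators $Q$ are allowed, even eventual periodicity is unnecessary. The following result, proved in the appendix, applies for instance to the Tribonacci sequence.

\begin{introtheorem}[Thm.\ \ref{thm:morphic}]\label{C}
If $\omega$ is a fixed point of a primitive substitution on the three letters, then $G_\omega$ is finitely $L$-presented.
\end{introtheorem}

We do not determine all $\omega$ for which $G_\omega$ is finitely $L$-presented, and we do not treat other spinal groups.

The obstruction behind Theorems \ref{A} and \ref{B} is homological. A finite ascending $L$-presentation forces the Schur multiplier to be finitely generated under finitely many endomorphisms. We decompose an arbitrary endomorphism level by level along the tree, until each piece is either degenerate or induced by a homeomorphism between clopen subsets of the boundary. We then compute the effect of the pieces on the relations that first appear at a deep level. For the Gupta--Sidki group, their contributions cancel modulo $3$ on an eigenspace of an outer automorphism. For $G_\omega$, a contribution can survive only if the endomorphism preserves levels or $\omega$ is periodic.

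The decomposition uses variants of two known principles. One is the analysis of finitely generated subgroups through their sections, due to Grigorchuk and Wilson \cite{GW1} and extended in \cite{Gar,FL}. The other is the reconstruction of an action from the group \cite{Rub,LN,GW2}. We prove the versions we need, since we must allow noninjective homomorphisms and groups $G_\omega$ that are not torsion.

\section{Spinal groups and their homology}\label{sec:prelim}

In this section we fix notation and collect the elementary facts used later. We write $c_t(g)=tgt^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Primes denote derived subgroups, and $\gamma_k$ denotes the lower central series.

\subsection{Rooted trees}
Let $p$ be a prime and $X=\Z/p$. Let $T=X^*$ be the tree of finite words and $\partial T$ its boundary. The \emph{cone} of a vertex $v$ is the set of points of $\partial T$ that begin with $v$. For $g\in\Aut T$, the \emph{section} $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$. If $g$ fixes the first level, we write $g=(g|_0,\dots,g|_{p-1})$. An element or a subgroup is \emph{active} if it does not fix the first level.

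In a group acting on $T$, we write $\St(v)$ for the stabiliser of $v$ and $\St^k$ for the pointwise stabiliser of level $k$. The subgroup $\rist(v)$ consists of the elements supported in the cone of $v$. A level-transitive group is \emph{branch} if $\prod_{|v|=k}\rist(v)$ has finite index for every $k$. We let $\pi_v$ be the homomorphism $g\mapsto g|_v$ on $\St(v)$. The \emph{section} of a subgroup $H$ at $v$ is $H|_v=\pi_v(H\cap\St(v))$.

\subsection{The groups}
Let $A=\langle a\rangle$ have order $p$ and act by $a(xw)=(x+1)w$. We consider two settings.
\begin{itemize}[leftmargin=3em]
\item[(GS)] Here $p=3$, the group $B=\langle b\rangle$ has order $3$, and $\psi_n(b)=(b,a,a^{-1})$ for all $n\geq0$.
\item[(G)] Here $p=2$, the group $B$ is the Klein four-group, and $\omega=(\omega_n)_{n\geq0}$ is a sequence of nonzero homomorphisms $B\to\Z/2$. There are three such homomorphisms, which we call \emph{letters}. We put $\psi_n(y)=(y,a^{\omega_n(y)})$ for $y\in B$.
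\end{itemize}
Let $F=A*B$. Together with $\psi_n(a)=a$, these formulas define homomorphisms $\psi_n\colon F\to F\wr A$. Applying $\psi_n,\psi_{n+1},\dots$ on successive levels gives an action of $F$ on $T$. Let $G_n$ be its image and $\Omega_n$ its kernel, and put $G=G_0$. In setting (GS), every $G_n$ is the Gupta--Sidki $3$-group. In setting (G), the group $G$ is $G_\omega$.

The recursion also assigns to each $g\in F$ sections lying in $F$. Let $K_{n,k}\leq\Omega_n$ consist of the elements that fix level $k$ and whose sections at that level are trivial in $F$. Thus $K_{n,0}=1$ and $K_{n,1}=\ker\psi_n$.

If $\omega$ is eventually constant, then $G_n$ is dihedral for large $n$. Hence $G$ is virtually abelian and finitely presented. \emph{Except in the statement of Theorem \ref{thm:G}, we assume from now on that $\omega$ is not eventually constant.} Then $A$ and $B$ embed in every $G_n$. It is immediate from the recursion that $G_n|_v=G_{n+|v|}$ and that $G_n$ is level-transitive.

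Let $\alpha\colon F\to\Z/p$ be the exponent sum of $a$, and let $\beta\colon F\to B$ be the projection. In setting (GS) we regard $\beta$ as taking values in $\Z/3$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item All sufficiently deep sections of a given $g\in F$ lie in $A\cup B$. Hence $\Omega_n=\bigcup_kK_{n,k}$.
\item The map $(\alpha,\beta)$ factors through $G_n$ and is its abelianisation. For $g\in G_n$, the class $\beta(g)$ is the product of the classes $\beta(g|_x)$, $x\in X$. If $g$ is active and $g^p=1$, then $\beta(g)$ is trivial.
\item For $g\in\St^1\leq G_n$ and $x\in X$ we have
\begin{align}
\alpha(g|_x)&=\beta(g|_{x-1})-\beta(g|_{x+1}) &&\text{in setting {\rm(GS)},}\label{eq:GSrel}\\
\alpha(g|_x)&=\omega_n(\beta(g|_{x+1})) &&\text{in setting {\rm(G)}.}\label{eq:Grel}
\end{align}
\item Distinct vertices with the same stabiliser in $G_n$ have the same parent. Every subgroup of $G_n$ containing $\St(u)$ equals $\St(w)$ for a prefix $w$ of $u$. Every $G_n$-invariant clopen partition of $\partial T$ consists of the cones of one level.
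\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive $B$-syllables of a reduced word pass to different sections at the first level. So a word with $\ell$ such syllables has sections with at most $\lceil\ell/2\rceil$. A word with at most one has its sections in $A\cup B$. This proves (i).

The product formula for $\beta$ holds on $F$, because it holds on the generators. By (i), it shows that $\beta$ is trivial on $\Omega_n$. If $g$ is active, then $g^p|_0$ is a product of all the $g|_x$. This proves (ii). Claim (iii) is checked on the $A$-conjugates of $B$.

For (iv), vertices with equal stabilisers lie on the same level, and by transitivity we may take one of them to be $0^k$. A vertex of that level with a different parent has the form $0^ixw$ with $x\neq0$ and $w$ nonempty. Some element of $B$ has a nontrivial power of $a$ as its section at $0^ix$. This element moves $0^ixw$ and fixes $0^k$.

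Now let $\St(u)\leq L$, and let $x$ be the first letter of $u$. The kernel of $\pi_x$ lies in $\St(u)$. Induction on $|u|$, applied in $G_{n+1}$, therefore gives $L\cap\St^1=\St(w)$ for a nonempty prefix $w$ of $u$. If $L$ is inactive, we are done. If $g\in L$ is active, then $\St(w)=\St(g(w))$, so $|w|=1$ and $L=G_n$. The last claim follows from the correspondence between blocks of imprimitivity and overgroups of a point stabiliser.
\end{proof}

A subgroup of $G_n$ is \emph{full} if it maps onto the abelianisation. The quotients $G_n/\St^k$ are $p$-groups, so a full subgroup is dense in the closure $\overline G_n$ of $G_n$ in $\Aut T$.

In setting (GS), the group $G$ is a $3$-group \cite{GS}, and by Pervova's theorem \cite{Per} all its maximal subgroups have finite index. They are therefore normal of index $3$. So \emph{the only full subgroup of $G$ is $G$ itself}.

In setting (G), let $s_j(g)\in\Z/2$ be the parity of the number of active sections of $g$ at level $j$. This is a homomorphism on all of $\Aut T$, and
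\begin{equation}\label{eq:signs}
s_0=\alpha,\qquad s_{j+1}=\omega_{n+j}\circ\beta\qquad\text{on } G_n.
\end{equation}
Thus $(\alpha,\beta)$ is continuous, and a subgroup is full if and only if it is dense.

In both settings it follows that sections of full subgroups are full. To treat the two together, put $\widehat G_n=G$ in setting (GS) and $\widehat G_n=\overline G_n$ in setting (G). If $t\in\Aut T$ conjugates a full subgroup of $G_k$ into $G_n$, then it conjugates $\widehat G_k$ into $\widehat G_n$.

\subsection{Substitutions and the branch property}\label{sec:subst}
Consider first setting (GS). The subgroup $F_1=\ker\alpha\leq F$ is the free product of the groups generated by $b_j=a^jba^{-j}$, $j\in X$. We have
\[
\psi_0([b_0b_1,b_0b_2])=([ba^{-1},ba],1,1).
\]
The elements $ba^{-1}$ and $ba$ generate $F$, and $F_1$ maps onto $F$ in each coordinate. Hence
\begin{equation}\label{eq:GSbranch}
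F'\times F'\times F'\leq\psi_0(F_1').
\end{equation}
In particular $G'\times G'\times G'\leq G'$, and $G$ is branch.

Now consider setting (G). For $x\in B$, let $\sigma^x$ be the endomorphism of $F$ that fixes $B$ pointwise and sends $a$ to $axa$. Let $d_n$ generate $\ker\omega_n$, and let $m(n)$ be the least $m>n$ with $\omega_m\neq\omega_n$. Put
\[
x_n=d_{m(n)},\qquad \sigma_n=\sigma^{x_n},\qquad \sigma_{[n,i)}=\sigma_n\circ\dots\circ\sigma_{i-1}.
\]
Let $\theta_n$ be the endomorphism of $F$ that exchanges $a$ and $x_n$ and kills $d_n$. Checking on generators gives
\begin{equation}\label{eq:sigma}
\psi_n(\sigma_n(g))=(g,\theta_n(g))\qquad\text{for } g\in F.
\end{equation}

\begin{lemma}\label{lem:dihedral}
Let $n\leq i\leq m=m(n)$. The order of $ax_n$ in $G_i$ is $2^{m-i+2}$, and killing $d_n$ defines a retraction of $G_i$ onto $\langle a,x_n\rangle$. Consequently, $\theta_n$ induces an endomorphism of $G_{n+1}$ with finite image, $\sigma_n$ induces a homomorphism $G_{n+1}\to G_n$, and $G_n$ is branch.
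\end{lemma}

\begin{proof}
Write $x=x_n$ and $d=d_n$. Let $Q_{m+1}=\Z/2$ be the quotient of $G_{m+1}$ given by $\omega_n\circ\beta$. Recursively, let $Q_i$ be the image of $G_i$ in $Q_{i+1}\wr A$.

In $G_m$ we have $x=(x,1)$ and $d=(d,a)$. So $d$ is trivial in $Q_m$, and $ax$ has order $4$ in both $G_m$ and $Q_m$. For $n\leq i<m$ we have $d=(d,1)$ and $(ax)^2=(ax,xa)$ in $G_i$. So $d$ remains trivial in $Q_i$, and the order of $ax$ doubles at each step in both $G_i$ and $Q_i$. Hence $\langle a,x\rangle\leq G_i$ maps isomorphically onto $Q_i$.

This gives the claims about $\theta_n$ and, by \eqref{eq:sigma}, about $\sigma_n$. Finally, $\sigma_{[n,n+k)}(g)$ has section $g$ at $0^k$. It lies in $\rist(0^k)$ for all $g$ in a finite-index subgroup of $G_{n+k}$. Thus $G_n$ is branch.
\end{proof}

\subsection{Homology}
We write $H_2$ for the second integral homology of an abstract group and $\tr$ for the transfer; see \cite{Bro}. Commuting elements $g,h$ define a class $g\wedge h=-h\wedge g$, the image of the fundamental class of $\Z^2$. A central extension of $Q$ by $C$ defines a homomorphism $H_2(Q)\to C$. It sends $g\wedge h$ to the commutator of lifts of $g$ and $h$, and it kills the classes coming from any subgroup over which the extension splits.

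The next lemma is our only use of the ascending hypothesis; compare \cite{Har10}.

\begin{lemma}\label{lem:criterion}
Let $\Gamma$ have a finite ascending $L$-presentation. Then there are a finite set $Z\subset H_2(\Gamma)$ and finitely many endomorphisms of $\Gamma$ such that no proper subgroup of $H_2(\Gamma)$ contains $Z$ and is invariant under all of them.
\end{lemma}

\begin{proof}
Let $\Gamma=E/N$, where $E$ is free of finite rank and $N$ is the normal closure of $\Phi^*(R)$. The set $\Phi$ acts on $M=N/[N,E]$, and $M$ is generated by $\Phi^*(R)$. By Hopf's formula, $H_2(\Gamma)$ is the kernel of $M\to E/E'$. So $M=H_2(\Gamma)\oplus C$, where $C$ is free abelian of finite rank.

Let $Z$ consist of the $H_2(\Gamma)$-components of the elements of $R$ and of the elements $\varphi(c)$, with $\varphi\in\Phi$ and $c$ in a basis of $C$. If $H\leq H_2(\Gamma)$ is $\Phi$-invariant and contains $Z$, then $H\oplus C$ is $\Phi$-invariant and contains $R$. So $H\oplus C=M$.
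\end{proof}

Define the \emph{section operator}
\[
D=(\pi_0)_*\circ\tr^{G_n}_{\St^1}\colon H_2(G_n)\to H_2(G_{n+1}).
\]
Then $D^k=(\pi_v)_*\circ\tr^{G_n}_{\St(v)}$ for every vertex $v$ of level $k$. The same formula defines a compatible operator for the groups $\overline G_n$.

For any homomorphism $f\colon L\to G_n$, put $L_v=f^{-1}(\St(v))$ and $f_v=\pi_v\circ f\colon L_v\to G_{n+|v|}$. The transfer is natural under pullback of coverings. This gives the double coset formula
\begin{equation}\label{eq:mackey}
D^k\circ f_*=\sum_v(f_v)_*\circ\tr^L_{L_v},
\end{equation}
where $v$ runs over representatives of the $f(L)$-orbits on level $k$.

\begin{lemma}\label{lem:nil}
Let $z\in H_2(G_n)$. For all large $k$, the class $D^kz$ lies in the image of $H_2(B)$. In setting {\rm(GS)} this means that $D^kz=0$.
\end{lemma}

\begin{proof}
Homology commutes with direct limits. So by Lemma \ref{lem:basic}(i), the class $z$ comes from $L=F/K_{n,k}$ for all large $k$. Apply \eqref{eq:mackey} to the quotient map $f\colon L\to G_n$. The map $f_v$ factors through $F$, and $H_2(F)=H_2(A)\oplus H_2(B)=H_2(B)$.
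\end{proof}

\section{Sections of subgroups and of homomorphisms}\label{sec:sections}

\begin{definition}
In setting (GS), a subgroup of $G$ is \emph{small} if it has order at most $3$. In setting (G), a subgroup of $G_n$ is \emph{small} if it is conjugate into $B$ or into a dihedral group $\langle a,y\rangle$ with $y\in B$.
\end{definition}

Sections of small subgroups are small. A subgroup of finite index is never small, since branch groups are not virtually cyclic.

\begin{proposition}\label{prop:dichotomy}
Let $H\leq G_n$ be finitely generated. At every sufficiently deep level, each section of $H$ is small or full.
\end{proposition}

\begin{proof}
We use labelled graphs in the manner of Stallings \cite{Sta}. Consider a finite connected graph whose oriented edges are labelled by elements of $A\cup B$, with opposite orientations carrying inverse labels. The labels of closed paths at a base vertex, multiplied from right to left, form a subgroup of $G_n$. We say that the graph \emph{represents} this subgroup and its conjugates. Every finitely generated subgroup is represented by some graph.

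The \emph{derived graph} has vertices $(q,x)$ with $x\in X$. Each edge $q\to q'$ labelled $s$ gives edges $(q,x)\to(q',s(x))$ labelled $s|_x$. The components of the derived graph represent the sections $H|_x$. It is connected if $H$ is active, and otherwise it has $p$ components.

\smallskip
\emph{Setting} (GS). Suppose first that $H$ is level-transitive. Then the sections $H|_x$ are conjugate and active. If they are not full, then $\beta=\lambda\alpha$ on all of them for some $\lambda\in\Z/3$. For $g\in H\cap\St^1$, put $\xi=(\beta(g|_x))_{x\in X}$. By \eqref{eq:GSrel} we have $\xi=\lambda C\xi$, where $(C\xi)_x=\xi_{x-1}-\xi_{x+1}$. Since $C^3=0$, we get $\xi=0$, and so $\alpha(g|_0)=0$. This contradicts the activity of $H|_0$. Hence the sections $H|_x$ are full.

In general we induct on the \emph{cost} of $H$, the least number of edges with label in $B\setminus\{1\}$ in a graph representing $H$. The derived graph has as many such edges as the original. If $H$ is not level-transitive, we pass to the first level at which its sections are inactive. So we may assume that $H$ is inactive.

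Take a graph realising the cost. Either all three sections $H|_x$ have smaller cost, and we are done, or one component of the derived graph contains all the edges with label in $B\setminus\{1\}$. That component has the form $\{(q,x(q))\}$, and $x(q)=0$ at the endpoints of these edges. In the original graph, replace the label $s$ of each edge $q\to q'$ by $a^{-x(q')}sa^{x(q)}$. This conjugates the subgroup and makes all labels lie in $B$. So $H$ is small.

\smallskip
\emph{Setting} (G). Here we induct on the \emph{size} of $H$, the least number of vertices in a graph representing it. Suppose that $H$ is not small, and let $\Gamma$ be a graph realising the size. It has two properties.
\begin{enumerate}[(a)]
\item No path with trivial label joins two distinct vertices, since they could then be identified.
\item Every vertex $q$ meets an edge labelled $a$. Otherwise all labels at $q$ lie in $B$. If $q$ is the only vertex, then $H$ is small. If not, multiplying the labels at $q$ by a suitable element of $B$ makes the label of a nonloop edge trivial, contrary to (a).
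\end{enumerate}
So the edges labelled $a$ define an involution $q\mapsto\bar q$ on the vertices. Contract the lifts of these edges in the derived graph and discard trivial loops. This identifies $(q,1)$ with $(\bar q,0)$. The resulting graph $\Gamma^+$ has the same vertices and the same $B$-edges as $\Gamma$. In addition, for each edge from $q$ to $q'$ labelled $y\in B\setminus\{1\}$, it has an edge from $\bar q$ to $\overline{q'}$ labelled $a^{\omega_n(y)}$.

Hence size does not increase on passing to sections, and it decreases if $H$ is inactive. By induction, we may assume that all the sections $H|_{0^j}$ are active, not small, and of the same size. Then the graphs $\Gamma,\Gamma^+,\Gamma^{++},\dots$ all satisfy (a) and (b), and they have the same $B$-edges. By (a), a $B$-edge whose label is killed by some $\omega_k$ with $k\geq n$ is a loop.

At most one nontrivial element of $B$ is killed by no such $\omega_k$. Since $H$ is not small, there is therefore a loop, at a vertex $q$, whose label $y\neq1$ satisfies $\omega_k(y)=0$ for some $k\geq n$. Choose also $l\geq n$ with $\omega_l(y)=1$. At the step that uses $\omega_l$, the vertex $\bar q$ acquires a loop labelled $a$. A nonloop $B$-edge at $q$ would give it a nonloop edge labelled $a$ as well, contrary to (a). So all $B$-edges at $q$ are loops.

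At the step that uses $\omega_k$, property (b) shows that one of these loops has a label $y'$ with $\omega_k(y')=1$. Thus $H$ contains a conjugate of $\langle y,y'\rangle=B$. Since $H$ is active, it is full.
\end{proof}

\begin{definition}
A \emph{pair} $(L,f)$ consists of a subgroup $L\leq G$ that is open in the pro-$p$ topology and a homomorphism $f\colon L\to G_n$. We put
\[
[L,f]=f_*\circ\tr^G_L\colon H_2(G)\to H_2(G_n).
\]
The pair is \emph{standard} if $L=\St(w)$ and $f=c_t\circ\pi_w$ for some vertex $w$ and some $t\in\Aut T$.
\end{definition}

Each $(L_v,f_v)$ is again a pair, and \eqref{eq:mackey} gives $D^k[L,f]=\sum_v[L_v,f_v]$.

\begin{proposition}\label{prop:rigid}
Let $(L,f)$ be a pair such that $f(L)$ is full in $G_n$.
\begin{enumerate}
\item There are a clopen set $U\subset\partial T$, on which $L$ acts minimally, and a homeomorphism $h\colon U\to\partial T$ such that $f(g)=hgh^{-1}$ for all $g\in L$.
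\item If $U$ is the cone of a vertex $w$ and $L=\St(w)$, then the pair is standard. This is always the case if $L=G$.
\item If the pair is not standard, then for some $j$ the image of $D^j[L,f]$ in $H_2(\widehat G_{n+j})$ lies in $pH_2(\widehat G_{n+j})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a vertex $u$, put $M_u=f(L\cap\rist(u))$, and let $S_u\subset\partial T$ be the open set of points moved by $M_u$. Then $S_{ux}\subset S_u$ for $x\in X$, and $f(g)S_u=S_{g(u)}$ for $g\in L$.

We first show that $S_u$ and $S_{u'}$ are disjoint for distinct $u,u'$ of the same level $k$. We use the usual commutator identity: if $g$ moves $v$ and $r,r'\in\rist(v)$, then
\begin{equation}\label{eq:double}
[[r,g],r']=[r,r'].
\end{equation}
In a branch group, an element moving $v_1$ commutes with no nontrivial element of $\rist(v_1)$. Hence $\rist(v)'\neq1$ for all $v$. If an element of $\rist(v)'$ moves $v_1$, then \eqref{eq:double} gives $\rist(v_1)'\leq\rist(v)'$. So $\rist(v)'$ is nonabelian.

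The closures of $M_u$ and $M_{u'}$ commute. Both are normalised by the closure of $f(L\cap\St^k)$, which is open in $\overline G_n$. Suppose that both groups move a point $\xi$. Then \eqref{eq:double} shows that both closures contain the subgroup $\rist(v)'$ of $G_n$, for a long prefix $v$ of $\xi$. That subgroup would be abelian, a contradiction.

The groups $M_u$ with $|u|=k$ generate a finite-index subgroup of the infinite group $f(L)$. So the union of the sets $S_u$ is nonempty, open and $f(L)$-invariant, and hence it is $\partial T$. Thus the nonempty sets $S_u$ form a clopen partition invariant under $f(L)$, and by density under $G_n$. By Lemma \ref{lem:basic}(iv), they are the cones of some level $j(k)$.

It follows that $U_k=\{u\mid |u|=k,\ S_u\neq\emptyset\}$ is a single $L$-orbit, of cardinality $p^{j(k)}\geq p^k/[G:L]$. The parent map sends $U_{k+1}$ onto $U_k$. So $j(k+1)-j(k)$ is $0$ or $1$, and it is $1$ for all large $k$. For large $k$, the union $U$ of the cones of the vertices in $U_k$ is therefore independent of $k$. The correspondence $u\mapsto S_u$ defines the homeomorphism $h$, which proves (i). If $U$ is the cone of $w$, this correspondence is an isomorphism of trees from $wT$ to $T$. This proves (ii).

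For (iii), take $u\in U_k$ with $k$ large, and let $S_u$ be the cone of $v$. Then $h(u\xi)=v\,t(\xi)$ for some $t\in\Aut T$, so
\[
L_v=L\cap\St(u),\qquad f_v=c_t\circ\pi_u\ \text{ on } L_v.
\]
The section $L|_u$ has finite index in $G_k$. By Proposition \ref{prop:dichotomy}, it is full if $k$ is large. Hence $c_t$ maps $G_k$ into $\widehat G_{n+j}$, where $j=|v|$. Transfer followed by inclusion is multiplication by the index. Since $f(L)$ is level-transitive, we obtain
\[
D^j[L,f]=[L_v,f_v]=[\St(u):L\cap\St(u)]\cdot(c_t)_*D^k
\]
as maps into $H_2(\widehat G_{n+j})$. The index is a power of $p$. If it is $1$, then Lemma \ref{lem:basic}(iv) gives $L=\St(w)$ for a prefix $w$ of $u$. In that case $U$ is the cone of $w$, and the pair is standard by (ii).
\end{proof}

\section{The Gupta--Sidki group}\label{sec:GS}

In this section we work in setting (GS) and prove the following.

\begin{theorem}\label{thm:GS}
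The Gupta--Sidki $3$-group $G$ has no finite ascending $L$-presentation.
\end{theorem}

Let $\mathcal N$ be the normaliser of $G$ in $\Aut T$. Consider the formula
\[
(tgt^{-1})|_{t(u)}=t|_{g(u)}\;g|_u\;(t|_u)^{-1}.
\]
It shows that the sections of $t\in\mathcal N$ at a given level lie in $\mathcal N$ and belong to one coset of $G$. Taking first-level sections thus defines an endomorphism $\delta$ of $\mathcal N/G$. By \eqref{eq:mackey}, we have $D(c_t)_*=(c_{\delta t})_*D$.

By Lemma \ref{lem:basic}(ii), every element of order $3$ is killed by $\alpha$ or by $\beta$. Since $c_t$ preserves $\St^1$, there are signs $\varepsilon(t),\eta(t)\in\{\pm1\}$ such that $\alpha c_t=\varepsilon(t)\alpha$ and $\beta c_t=\eta(t)\beta$. The product formula for $\beta$ and \eqref{eq:GSrel} give
\begin{equation}\label{eq:delta}
\eta(\delta t)=\eta(t),\qquad\varepsilon(\delta t)=\varepsilon(t)\eta(t).
\end{equation}

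For signs $\varepsilon,\eta$, let $v(\varepsilon,\eta)\in\Aut T$ multiply the letter in position $i\geq0$ by $\varepsilon\eta^i$. Its first-level sections are equal to $v(\varepsilon\eta,\eta)$. It conjugates $a$ to $a^\varepsilon$ and $b$ to $b^\eta$. These elements form a Klein four-group $V\leq\mathcal N$. Let $\tau$ denote conjugation by $v(-1,1)$, acting on $G$ and on $H_2(G)$. Then $D\tau=\tau D$.

The following lemma is a consequence of Sidki's description of $\Aut G$ \cite{Sid2}. We include a direct proof.

\begin{lemma}\label{lem:sidki}
Let $t\in\mathcal N$ have signs $\varepsilon,\eta$. Then $\delta^nt=v(\varepsilon\eta^n,\eta)$ in $\mathcal N/G$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, it suffices to show that some $\delta^nt$ lies in $V$. The element $t|_{0^n}$ conjugates $b$ to a section of $tbt^{-1}$. For large $n$ this section lies in $A\cup B$, so it is $b^{\pm1}$. Comparing sections shows that $t|_{0^n0}$ normalises $B$ and $t|_{0^n1}$ normalises $A$. After multiplying by an element of $V$, we obtain a coset of $G$ that contains an element $r$ centralising $b$ and an element $r'$ centralising $a$. We show that every such coset is killed by a power of $\delta$.

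Write $r=hr'$. We induct on the least number $\ell$ of $B$-syllables in a word for $h\in G$. Multiplying $r'$ by a power of $a$, we may assume that $r'=(s,s,s)$. Since $r$ centralises $b$, it fixes the vertex $0$, and so $h\in\St^1$.

If $h\in B$, then $r'$ centralises both $a$ and $b$. The same then holds for $s$, and iteration gives $r'=1$. So the coset is trivial.

Otherwise, observe that $r|_0$ centralises $b$, that $r|_1$ and $r|_2$ centralise $a$, and that
\[
r|_0=h|_0\,(h|_x)^{-1}\,r|_x\qquad\text{for } x=1,2.
\]
The $\ell$ syllables of $h$ are distributed among its three sections. Since $h\notin B$, at least one goes to $h|_1$ or $h|_2$. So one of the elements $h|_0(h|_x)^{-1}$ has fewer than $\ell$ syllables, and the induction hypothesis applies.
\end{proof}

We call a homomorphism $\Theta\colon H_2(G)\to H_2(G)$ \emph{negligible} if the image of $(1-\tau)D^n\Theta$ lies in $3H_2(G)$ for some $n$, and hence for all large $n$. The next lemma supplies the cancellation that makes nonsurjective homomorphisms negligible.

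\begin{lemma}\label{lem:cancel}
Let $f=(f_0,f_1,f_2)\colon\St^1\to\St^1$ be a homomorphism and let $J\subset X$. Suppose that $f_x\colon\St^1\to G$ is not surjective for $x\notin J$. Suppose also that $f_x=c_{t_x}\circ\pi_{u_x}$ for $x\in J$, where $t_x\in\mathcal N$ and $u_x\in X$. Then the signs $\eta(t_x)$, $x\in J$, are all equal, and $\sum_{x\in J}\varepsilon(t_x)\equiv0\pmod 3$.
\end{lemma}

\begin{proof}
Write $\varepsilon_x$ and $\eta_x$ for the signs of $t_x$. The three characters $\xi_u=\beta\pi_u$ of $\St^1$ are linearly independent over $\Z/3$. Put $P_x=\beta f_x$ and $Q_x=\alpha f_x$. By \eqref{eq:GSrel}, we have $Q_x=P_{x-1}-P_{x+1}$, so $Q_0+Q_1+Q_2=0$. For $x\in J$,
\[
P_x=\eta_x\xi_{u_x},\qquad Q_x=\varepsilon_x(\xi_{u_x-1}-\xi_{u_x+1}).
\]
For $x\notin J$, the image of $f_x$ in the abelianisation is a proper subgroup. It is generated by the images of $b_0,b_1,b_2$, each of which is killed by $\alpha$ or by $\beta$. So $P_x=0$ or $Q_x=0$. Up to cyclic symmetry there are three cases with $J$ nonempty.

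\emph{Case $J=\{0\}$.} We have $P_1=0$ or $P_2=P_0$, and we have $P_2=0$ or $P_1=P_0$. Each of the four combinations gives $P_0=0$ or $Q_0=0$. So this case does not occur.

\emph{Case $J=\{1,2\}$.} If $P_0=0$, then $Q_1=-P_2$, contrary to the independence of the $\xi_u$. So $Q_0=0$, that is, $P_1=P_2$. Hence $u_1=u_2$ and $\eta_1=\eta_2$. Now $Q_1+Q_2=0$ gives $\varepsilon_1=-\varepsilon_2$.

\emph{Case $J=X$.} The equations $Q_x=P_{x-1}-P_{x+1}$ force the $u_x$ to be distinct and the $\eta_x$ to be equal. Then $Q_0+Q_1+Q_2=0$ forces the three signs $\varepsilon_x$ to be equal.
\end{proof}

\begin{proposition}\label{prop:negligible}
If $(L,f)$ is a pair with $f(L)\neq G$, then $[L,f]$ is negligible.
\end{proposition}

\begin{proof}
We induct on the first level at which every section of $f(L)$ is small or equal to $G$. This level exists by Proposition \ref{prop:dichotomy}. If it is $0$, then $f(L)$ is cyclic and $[L,f]=0$.

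Otherwise, write $D[L,f]=\sum_x[L_x,f_x]$. The terms with $f_x$ nonsurjective are negligible by induction. The surjective nonstandard terms are negligible by Proposition \ref{prop:rigid}(iii). It remains to treat the sum of the standard terms, and we may assume that there is at least one.

Suppose first that $f(L)$ is active. Then there is just one term, say $L_0=\St(w)$ and $f_0=c_t\pi_w$. Since $[L:L_0]=3$, Lemma \ref{lem:basic}(iv) gives $L=\St(w')$, where $w'$ is the parent of $w$. For $g\in L_0$ and $k\in L$ we have
\[
\beta\bigl(f(g)|_{f(k)(0)}\bigr)=\beta\bigl(f_0(k^{-1}gk)\bigr)=\eta(t)\,\beta\bigl(g|_{k(w)}\bigr).
\]
Summing over the three cosets $kL_0$ gives $\beta(f(g))=\eta(t)\beta(g|_{w'})$. This is nonzero for some $g\in L_0$, whereas $\alpha(f(g))=0$. So $f(L)$ is full, a contradiction.

Thus $f(L)\leq\St^1$, and $L_x=L$ for all $x$. After conjugating in $G$, we may assume that $L=\St(0^m)$. Let $J$ be the set of $x$ for which $(L,f_x)$ is standard. For $x\in J$ we have $f_x=c_{t_x}\pi_{w_x}$ with $t_x\in\mathcal N$. By Lemma \ref{lem:basic}(iv), the vertex $w_x$ is $0^m$ or a sibling of it.

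We now find a homomorphism $\iota\colon\St^1\to L$ such that $f\circ\iota$ satisfies the hypotheses of Lemma \ref{lem:cancel}, with the same $J$ and the same $t_x$. If $m=0$, every surjective $f_x$ is standard, and we take $\iota=\pi_0$. If $m\geq1$, we take the $(m-1)$st power of the map
\[
g\mapsto(g,a^{\beta(g)},a^{-\beta(g)})=(gb^{-\beta(g)},1,1)\,b^{\beta(g)},
\]
which is an endomorphism of $\St^1$ by \eqref{eq:GSbranch}. Then $\iota(g)$ has section $g$ at $0^{m-1}$ and agrees with $b^{\beta(g)}$ outside the cone of $0^{m-1}$. So $f_x\iota$ has the required form for $x\in J$.

Suppose that $m\geq1$, $x\notin J$ and $f_x$ is surjective, and let $U$ be the set that Proposition \ref{prop:rigid} attaches to $(L,f_x)$. If $U$ met the cone of $0^{m-1}$, minimality would make it the cone of a child of that vertex, and the pair would be standard. So $U$ is disjoint from that cone, and $f_x\iota$ has finite image. Hence Lemma \ref{lem:cancel} applies.

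Let $\eta$ be the common value of the signs $\eta(t_x)$. For large even $n$, Lemma \ref{lem:sidki} and the identity $(1-\tau)\tau=-(1-\tau)$ give
\[
(1-\tau)D^n\sum_{x\in J}[L,f_x]=\Bigl(\sum_{x\in J}\varepsilon(t_x)\Bigr)(1-\tau)\,(c_{v(1,\eta)})_*D^{n+m}.
\]
The coefficient is divisible by $3$.
\end{proof}

It remains to show that the identity is not negligible.

\begin{lemma}\label{lem:GSnonzero}
For every $n$, the image of $(1-\tau)D^n$ is not contained in $3H_2(G)$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_0$ and note that $\Omega\leq F'$. Since $H_2(F)=H_2(F_1)=0$, the five-term exact sequence gives
\[
H_2(G)=\Omega/[\Omega,F],\qquad H_2(\St^1)=(\Omega\cap F_1')/[\Omega,F_1].
\]
Given $r\in\Omega$, formula \eqref{eq:GSbranch} provides $\tilde r\in\Omega\cap F_1'$ with sections $(r,1,1)$. Applying \eqref{eq:mackey} to the inclusion of $\St^1$ gives $D[\tilde r]=[r]$. So $D$ is surjective.

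If the lemma fails, it follows that $(1-\tau)H_2(G)\subset3H_2(G)$. Then $2^{k-1}(1-\tau)=(1-\tau)^k$ takes values in $3^kH_2(G)$ for every $k\geq1$. So every homomorphism from $H_2(G)$ to a finite abelian $3$-group kills the image of $1-\tau$. We construct one that does not.

We first show that $\Omega\leq\gamma_3(F_1)$. The quotient $G/\St^2$ is a nonabelian $3$-group, so $G'\neq\gamma_3(G)$. The subgroup $G'\times G'\times G'$ has index $27$ in $\St^1$. Hence the quotient of $\St^1$ by $\gamma_3(G)\times\gamma_3(G)\times\gamma_3(G)$ has class at most $2$ and order at least $3^6$. Since $F_1/\gamma_3(F_1)$ has order at most $3^6$, the two quotients coincide, which proves the claim.

Let $\zeta$ be a primitive cube root of unity, $\varpi=1-\zeta$, and $\mathcal O=\Z[\zeta]/(\varpi^3)$. Define representations of $F$ over $\mathcal O$ by
\[
\rho(a)=\begin{pmatrix}1&0\\0&\zeta\end{pmatrix},\quad
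\rho(b)=\begin{pmatrix}1&1\\0&\zeta^{-1}\end{pmatrix},\quad
\rho'(a)=\begin{pmatrix}\zeta^{-1}&0\\0&1\end{pmatrix},\quad
\rho'(b)=\begin{pmatrix}\zeta^{-1}&1\\0&1\end{pmatrix}.
\]
Each image is a nonabelian $3$-group of order at most $81$. The image of $F_1$ is the normal closure of one element, so it is a proper subgroup. It therefore has order at most $27$ and class at most $2$. Hence $\rho$ and $\rho'$ factor through $G$.

Let $u(g)$ and $u'(g)$ be the upper right entries of $\rho(g)$ and $\rho'(g)$. On $G'$ these are homomorphisms into $\varpi\mathcal O$, and they map $\gamma_3(G)$ into $\varpi^2\mathcal O$. For $c=[a,b]$, both $u(c)$ and $u'(c)$ are unit multiples of $\varpi$.

Let $E$ be the group of matrices
\[
\begin{pmatrix}1&u&w\\0&\chi&u'\\0&0&1\end{pmatrix},\qquad u,u',w\in\mathcal O,\quad\chi\in\langle\zeta\rangle.
\]
The matrices with $u=u'=0$ and $\chi=1$ form a central subgroup isomorphic to $\mathcal O$. For $g\in\St^1$, formula \eqref{eq:GSrel} gives $\alpha(g|_1)-\beta(g|_1)=-\alpha(g|_2)-\beta(g|_2)$. So $\rho(g|_1)$ and $\rho'(g|_2)$ are the upper left and lower right blocks of an element of $E/\mathcal O$. This defines a homomorphism $\St^1\to E/\mathcal O$. Let $\kappa$ be the composite
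\[
H_2(G)\xrightarrow{\ \tr\ }H_2(\St^1)\longrightarrow H_2(E/\mathcal O)\longrightarrow\mathcal O.
\]

For $g,h\in G'$, put $z(g,h)=(1,g,1)\wedge(1,1,h)\in H_2(G)$. Its transfer is the sum of the three $A$-conjugates of this class in $H_2(\St^1)$. Two of them involve an element $(*,1,1)$, which is trivial in $E/\mathcal O$. So $\kappa(z(g,h))=u(g)u'(h)$.

The automorphism $\tau$ exchanges the coordinates $1$ and $2$, so $\tau z(c,c)=-z(\tau c,\tau c)$. Moreover $\tau c\equiv c^{-1}$ modulo $\gamma_3(G)$. Therefore
\[
\kappa\bigl((1-\tau)z(c,c)\bigr)=2u(c)u'(c).
\]
This is a unit multiple of $\varpi^2$, so it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GS}]
Put
\[
M_n=\{z\in H_2(G)\mid(1-\tau)D^nz\in3H_2(G)\}.
\]
These subgroups form an increasing chain. Their union is $H_2(G)$ by Lemma \ref{lem:nil}, and each is proper by Lemma \ref{lem:GSnonzero}.

Let $\varphi$ be an endomorphism of $G$. If $\varphi$ is not surjective, then Proposition \ref{prop:negligible} gives $\varphi_*H_2(G)\subset M_n$ for all large $n$. If $\varphi$ is surjective, then $\varphi=c_t$ with $t\in\mathcal N$, by Proposition \ref{prop:rigid}(ii). For large $n$, Lemma \ref{lem:sidki} then gives $(1-\tau)D^n\varphi_*=(c_v)_*(1-\tau)D^n$ with $v\in V$.

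In both cases $M_n$ is $\varphi_*$-invariant for all large $n$. So, given finitely many classes and finitely many endomorphisms, some proper subgroup $M_n$ contains the classes and is invariant under the endomorphisms. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{Grigorchuk groups}\label{sec:G}

We now work in setting (G), with the notation of Section \ref{sec:subst}.

\begin{theorem}\label{thm:G}
For an arbitrary sequence $\omega$, the group $G_\omega$ has a finite ascending $L$-presentation if and only if $\omega$ is periodic or eventually constant.
\end{theorem}

\begin{corollary}\label{cor:comm}
There is a group commensurable with the first Grigorchuk group $\mathfrak G$ that has no finite ascending $L$-presentation.
\end{corollary}

\begin{proof}
Take $\omega=0\,012\,012\cdots$. By the branch property, both $G_\omega$ and $\mathfrak G$ are commensurable with $\mathfrak G\times\mathfrak G$.
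\end{proof}

We begin the proof of the theorem with a presentation of $G_n$, obtained by Lysenok's method \cite{Lys}. Put $d_n^{(j)}=(ax_n)^jd_n(ax_n)^{-j}\in F$ for $j\in\Z$. Let $N_n=\ker\theta_n$. This is the free product of the groups $\langle d_n^{(j)}\rangle$, and $F=N_n\rtimes\langle a,x_n\rangle$. Here $a$ acts on the indices by $j\mapsto1-j$, and $x_n$ acts by $j\mapsto-j$. Since $\psi_n((ax_n)^2)=(ax_n,x_na)$, we have
\begin{equation}\label{eq:lamps}
\psi_n(d_n^{(2j)})=(d_n^{(j)},1),\qquad\psi_n(d_n^{(2j+1)})=(1,d_n^{(-j)}).
\end{equation}
Define the finite set
\[
R_n=\{[d_n,d_n^{(j)}]\mid j\text{ odd},\ 0<j<2^{m(n)-n+2}\}\subset\Omega_n\cap F'.
\]
Let $\Lambda_{n,k}\leq\Omega_n$ be the normal closure in $F$ of the sets $\sigma_{[n,i)}(R_i)$ with $n\leq i<n+k$.

\begin{lemma}\label{lem:presentation}
Suppose that $m(n)-n\leq q$ for all $n$. Then $K_{n,k}\leq\Lambda_{n,k+q}$ for all $n$ and $k$. In particular, $\Omega_n=\bigcup_k\Lambda_{n,k}$.
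\end{lemma}

\begin{proof}
Write $m=m(n)$ and $x=x_n=d_m$. We have $\sigma_i(ax)=(ax)^2$ for $n\leq i<m$, and $(ax)^{-4}=[d_m,d_m^{(1)}]\in R_m$. Hence
\begin{equation}\label{eq:power}
(ax)^{2^{m-i+2}}\in\Lambda_{i,m-i+1}\qquad\text{for } n\leq i\leq m.
\end{equation}

The map $\psi_n$ embeds $\langle a,x\rangle$ in $\langle a,x\rangle\wr A$ and maps $N_n$ into $N_n\times N_n$. So its kernel lies in $N_n$. By \eqref{eq:lamps}, the kernel is the normal closure of the elements $[d_n,d_n^{(j)}]$ with $j$ odd. The case $i=n$ of \eqref{eq:power} now gives $K_{n,1}\leq\Lambda_{n,q+1}$. The case $i=n+1$, together with Lemma \ref{lem:dihedral}, gives $\theta_n(\Omega_{n+1})\leq\Lambda_{n+1,q}$.

We induct on $k$, the case $k=0$ being trivial. Let $g\in K_{n,k}$ with $k\geq1$, and write $\psi_n(g)=(g_0,g_1)$. By induction, $g_0$ and $h=g_1\theta_n(g_0)^{-1}$ lie in $\Lambda_{n+1,k-1+q}$. The congruence $g|_1\equiv\theta_n(g|_0)$ modulo $N_n$ holds on the generators of $\ker\alpha$, so $h\in N_n$. By \eqref{eq:sigma}, the element
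\[
a\sigma_n(h)a\cdot\sigma_n(g_0)\in\Lambda_{n,k+q}
\]
has the same image as $g$ under $\psi_n$. Since $K_{n,1}\leq\Lambda_{n,k+q}$, it follows that $g\in\Lambda_{n,k+q}$.
\end{proof}

For the converse, let $I_n\leq H_2(\overline G_n)$ be the sum of $2H_2(\overline G_n)$ and the image of $H_2(B)$. Put
\[
M_n=\{z\in H_2(G)\mid\text{the image of }D^nz\text{ in }H_2(\overline G_n)\text{ lies in }I_n\}.
\]
By \eqref{eq:mackey} we have $D(I_n)\subset I_{n+1}$, so these subgroups form an increasing chain. Their union is $H_2(G)$ by Lemma \ref{lem:nil}.

\begin{lemma}\label{lem:Gproper}
Every $M_n$ is a proper subgroup of $H_2(G)$.
\end{lemma}

\begin{proof}
Increasing $n$ if necessary, we may assume that $\omega_{n+1}\neq\omega_n$. Write $d=d_n$, $d^{(j)}=d_n^{(j)}$ and $x=x_n=d_{n+1}$. Let $P_{n+3}=\Z/2$ be the quotient of $G_{n+3}$ given by $\omega_n\circ\beta$. For $i=n+2,n+1,n$, let $P_i$ be the image of $G_i$ in $P_{i+1}\wr A$. All these quotient maps are continuous.

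In $P_{n+2}$ the element $d$ is trivial, and $P_{n+2}=\langle a,x\rangle$ is dihedral of order $8$. In $P_{n+1}$ we have $x=(x,1)$, and the elements $d^{(0)},\dots,d^{(3)}$ are
\[
(1,a),\quad(a,1),\quad(1,xax),\quad(xax,1).
\]
They generate a group $(\Z/2)^4$ that meets $\langle a,x\rangle$ trivially. By \eqref{eq:lamps}, it follows that
\[
P_n=(\Z/2)^8\rtimes\langle a,x\rangle,
\]
where $ax$ has order $8$ and the first factor has basis $d^{(j)}$, $j\in\Z/8$.

Consider the central extension of $(\Z/2)^8$ by $\Z/2$ in which the basis lifts to involutions $e_j$, and in which $e_i$ and $e_j$ fail to commute exactly when $i-j=\pm3$. The group $\langle a,x\rangle$ acts on it by permuting the $e_j$. The semidirect product is a central extension of $P_n$ by $\Z/2$, and so it defines a homomorphism $\kappa\colon H_2(\overline G_n)\to\Z/2$.

Since $x$ commutes with $e_0$, the extension splits over $B$. So $\kappa(I_n)=0$. The extension also splits over the image of each group $\langle a,y\rangle$ with $y\in B$. Indeed, the elements $ax$, $ae_0$ and $axe_0$ have orders $8$, $4$ and $16$, as do their images in $P_n$. For the last one, note that $(axe_0)^8$ is the product of all the $e_j$. It is an involution because the number of noncommuting pairs is even.

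The elements $d$ and $d^{(3)}$ commute in $G_n$, and the class $z=d\wedge d^{(3)}$ satisfies $\kappa(z)=1$. By \eqref{eq:sigma} and \eqref{eq:mackey}, we have $D(\sigma_i)_*=1+(\theta_i)_*$. Sections of elements of $\langle a,y\rangle$ lie in $\langle a,y\rangle$. Hence $D^n(\sigma_{[0,n)})_*z$ differs from $z$ by a sum of classes coming from subgroups $\langle a,y\rangle$, and $\kappa$ kills these. So $(\sigma_{[0,n)})_*z\notin M_n$.
\end{proof}

\begin{proposition}\label{prop:Gendo}
Suppose that $\omega$ is not periodic, and let $\varphi$ be an endomorphism of $G$. Then $\varphi_*M_n\subset M_n$ for all large $n$.
\end{proposition}

\begin{proof}
Put $L=G$. Choose a level $k$ at which every section of $\varphi(G)$ is small or full, and write $D^k\varphi_*=\sum_v[L_v,\varphi_v]$. A small subgroup has finite second homology. So Lemma \ref{lem:nil} applies uniformly to the image of each term with a small section. Proposition \ref{prop:rigid}(iii) applies to the full nonstandard terms. If no term is standard, it follows that $\varphi_*H_2(G)\subset M_n$ for all large $n$.

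Suppose then that $(L_v,\varphi_v)$ is standard. Moving $v$ within its $\varphi(G)$-orbit, we may assume that $L_v=\St(0^m)$. Then $\varphi(B)$ fixes $v$, and $\varphi(y)|_v$ is conjugate in $\Aut T$ to the element $y\in G_m$, for each $y\in B$. By \eqref{eq:signs}, the homomorphism
\[
\lambda\colon B\to B,\qquad\lambda(y)=\beta(\varphi(y)|_v),
\]
is injective, and hence bijective.

We claim that $\beta(\varphi(y)|_u)=\lambda(y)$ for every prefix $u$ of $v$. Assume this for a prefix $ux$, and let $x'=x+1$. The two elements $y$ with $\omega_{|u|}(\lambda(y))=1$ generate $B$. For each of them, \eqref{eq:Grel} shows that $\varphi(y)|_{ux'}$ is active. It is also an involution, so it has trivial $\beta$-class by Lemma \ref{lem:basic}(ii). Hence $\beta(\varphi(y)|_{ux'})$ is trivial for all $y\in B$, and the product formula gives the claim for $u$.

Let $u$ be the longest prefix of $v$ that is fixed by all of $\varphi(G)$. Then $\varphi_u(G)$ is active. It contains the inactive subgroup $\varphi_u(B)$, which $\beta$ maps onto $B$. So $\varphi_u(G)$ is full, and Proposition \ref{prop:rigid}(ii) gives $\varphi_u=c_t$ for some $t\in\Aut T$. Conjugation preserves the characters $s_j$, so \eqref{eq:signs} yields
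\[
\omega_{|u|+j}\circ\lambda=\omega_j\qquad\text{for all } j\geq0.
\]
Since $\lambda^6$ is the identity, we get $\omega_{6|u|+j}=\omega_j$ for all $j\geq0$. As $\omega$ is not periodic, $u$ is the root. Thus $\varphi=c_t$.

Put $t_n=t|_{0^n}$. Then $c_{t_n}$ maps $G_n$ into $G_n$, and \eqref{eq:mackey} gives $D^n\varphi_*=(c_{t_n})_*D^n$. For $y\in B$, the element $c_{t_n}(y)$ is an inactive section of $\varphi(y)$ at level $n$. For large $n$ it lies in $B$, by Lemma \ref{lem:basic}(i). So $(c_{t_n})_*$ preserves $I_n$, and $\varphi_*$ preserves $M_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
If $\omega$ is eventually constant, then $G_\omega$ is finitely presented. Suppose that $\omega$ is nonconstant with period $s$. By Lemma \ref{lem:presentation}, the group $\Omega_0$ is normally generated by the iterates under $\sigma_{[0,s)}$ of the finite set $\bigcup_{i<s}\sigma_{[0,i)}(R_i)$. Add the relators of a finite presentation of $F$ to this set, and lift $\sigma_{[0,s)}$ to the free group. This gives a finite ascending $L$-presentation.

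In the remaining case, Lemma \ref{lem:Gproper} and Proposition \ref{prop:Gendo} apply. Given finitely many classes and finitely many endomorphisms, some proper subgroup $M_n$ contains the classes and is invariant under the endomorphisms. By Lemma \ref{lem:criterion}, there is no finite ascending $L$-presentation.
\end{proof}

\section{Appendix: Nonascending presentations}

In this appendix we show that the fixed relators of an $L$-presentation give considerably more freedom. The presentation below guesses a prefix of $\omega$, computes a longer prefix from it, and writes down the corresponding relators. A commutator makes these relators trivial whenever the guess is wrong. The use of commutators as conjunctions is familiar from Barrington's theorem \cite{Barr}.

\begin{theorem}\label{thm:morphic}
Let $\mu$ be a primitive substitution on the three letters, and let $\mu(\omega)=\omega$. Then $G_\omega$ is finitely $L$-presented.
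\end{theorem}

\begin{proof}
Passing to a power of $\mu$, we may assume that the image of each letter has length at least $2$. Every letter occurs in $\omega$ with bounded gaps, and $\omega$ has $O(c)$ factors of length $c$ \cite[Ch.\ 5]{Que}. Fix $q$ as in Lemma \ref{lem:presentation}. Note that $\sigma_n$ and $R_n$ depend only on $\omega_n\cdots\omega_{n+q}$.

\smallskip
\emph{Step 1: relators in the third derived subgroup $F'''$.} Let $\xi$ lie in the orbit closure of $\omega$ under the shift. Every letter occurs infinitely often in $\xi$, so $G_\xi$ is a $2$-group \cite{Gri84}. Hence $G_\xi/G_\xi'''$ is a finite $2$-group, and in particular it is finitely presented. By Lemma \ref{lem:presentation}, for some $k$ the group $F/F'''\Lambda_{0,k}$ formed from $\xi$ is a finite $2$-group of class at most $k$. This condition depends only on a prefix of $\xi$, and it persists when $k$ increases. By compactness, there is one $k\geq q$ such that $F/F'''\Lambda_{n,k}$ is a finite $2$-group of class at most $k$ for all $n$.

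Since $B$ is abelian, induction on $j$ gives $\sigma_{[n,n+j)}(F)\leq B\gamma_{j+1}(F)$. As $R_{n+k}\subset F'$, it follows that
\[
\sigma_{[n,n+k)}(R_{n+k})\subset\gamma_{k+2}(F)\leq F'''\Lambda_{n,k}.
\]
So there is a finite set $Y_n\subset F'''$ that normally generates $\Lambda_{n,k+1}$ together with $\Lambda_{n,k}$. We write each $y\in Y_n$ as $\prod_i[g_i,h_i]$ with $g_i,h_i\in F''$, and we make all these choices depend only on $\omega_n\cdots\omega_{n+k+q}$. Then
\begin{equation}\label{eq:step}
\Lambda_{0,n+k+1}\text{ is the normal closure of }\Lambda_{0,n+k}\cup\sigma_{[0,n)}(Y_n).
\end{equation}

\smallskip
\emph{Step 2: testing a guess.} By Step 1, the indices $[G_n:G_n''']$ are bounded by a constant $C$. So when $F'''$ acts through $G_n$, the stabiliser of $0^c$ has index at least $2^c/C$. As $n$ varies, there are only $O(c)$ such stabilisers. For large $c$ they cannot cover $F'''$. Fix such a $c$, and fix an element $P=\prod_i[e_i,e_i']$, with $e_i,e_i'\in F''$, that moves $0^c$ in every $G_n$.

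For $x\in B\setminus\{1\}$ and $g\in F''$ we have
\begin{equation}\label{eq:gate}
\psi_n(\sigma^x(g))=\begin{cases}(g,1)&\text{if }\omega_n(x)=1,\\(1,1)&\text{if }\omega_n(x)=0.\end{cases}
\end{equation}
Indeed, the second coordinate of $\psi_n\sigma^x$ has dihedral image. The first coordinate is the identity map in the first case and $\beta$ in the second.

For each letter $\ell$, let $x(\ell)$ and $x'(\ell)$ be the two elements of $B$ on which $\ell$ is nonzero. For a word $u=\ell_0\cdots\ell_{j-1}$, put
\[
S_u=\sigma^{x(\ell_0)}\cdots\sigma^{x(\ell_{j-1})},\qquad
S_u'=\sigma^{x'(\ell_0)}\cdots\sigma^{x'(\ell_{j-1})},\qquad
P_u=\prod_i[S_u(e_i),S_u'(e_i')].
\]
If $u$ is a prefix of $\omega$, then by \eqref{eq:gate} the element $P_u$ fixes level $j$ and has section $P$ at $0^j$. So it moves $0^{j+c}$. If $u$ is not a prefix of $\omega$, then some $\omega_i$ kills $x(\ell_i)$ or $x'(\ell_i)$. In that case $S_u$ or $S_u'$ maps $F''$ into $\Omega_0$, and $P_u\in\Omega_0$.

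\smallskip
\emph{Step 3: the relators.} Consider the words $u$ of length at least $j_0=k+q+c+2$ such that every factor of $\mu(u)$ of length $k+q+1$ occurs in $\omega$. Let $u^-$ be $u$ without its last letter, and let $n$ satisfy
\[
|\mu(u^-)|\leq n+k+q<|\mu(u)|.
\]
Then $n\geq|u|+c$. Let $\Sigma$ and $Y$ be the endomorphism $\sigma_{[0,n)}$ and the set $Y_n$, both computed from $\mu(u)$ in place of $\omega$. For $y=\prod_i[g_i,h_i]\in Y$, put
\[
r(u,n,y)=\prod_i\bigl[P_u\Sigma(g_i)^{-1}P_u^{-1}\Sigma(g_i),\ \Sigma(h_i)\bigr].
\]

If $u$ is not a prefix of $\omega$, this element lies in $\Omega_0$, because $P_u$ does. If $u$ is a prefix of $\omega$, then so is $\mu(u)$, and thus $\Sigma=\sigma_{[0,n)}$ and $Y=Y_n$. By \eqref{eq:gate}, the elements $\Sigma(g_i)$ and $\Sigma(h_i)$ fix level $n$, and their sections there are trivial in $F$ except at $0^n$. Since $P_u$ moves $0^n$, we obtain
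\[
r(u,n,y)\equiv\sigma_{[0,n)}(y)\pmod{K_{0,n}}.
\]
By Lemma \ref{lem:presentation}, $K_{0,n}\leq\Lambda_{0,n+k}$. Every sufficiently large $n$, say every $n\geq n_0$, arises from some prefix $u$. By \eqref{eq:step} and induction, $\Omega_0$ is therefore normally generated by all the elements $r(u,n,y)$ together with the finitely many normal generators of $\Lambda_{0,n_0+k}$.

\smallskip
\emph{Step 4: the $L$-presentation.} Read $u$ letter by letter. As a finite \emph{state}, record $\min(|u|,j_0)$ and the last $k+q$ letters of $\mu(u)$, or all of $\mu(u)$ if it is shorter. As \emph{registers}, keep the elements of $B$ and the three elements
\[
S_u(a),\qquad S_u'(a),\qquad\sigma_{[0,\nu)}(a),
\]
where $\nu=\max(0,|\mu(u)|-k-q)$ and the last element is computed from $\mu(u)$. All the endomorphisms involved fix $B$. So when a letter is appended, the new registers and the new elements $r(u,n,y)$ are words in the old registers. These words, and whether the letter is allowed, depend only on the state and the letter.

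We remove the finite control in the usual way; compare \cite{BPR}. As generators take $a$, the elements of $B$, and one copy of the registers for each state. To each transition associate the endomorphism that sends the registers of its target to the update words in the registers of its source, and sends all other generators to $1$. Let $\Phi$ be the set of these endomorphisms. Let $R$ consist of the words that express the elements $r(u,n,y)$, for each transition, in the registers of its source.

Let $Q$ consist of the relators of $F$, the normal generators of $\Lambda_{0,n_0+k}$, and relators that set the registers of the initial state to their initial values and all other registers to $1$. Evaluate an element $\varphi_1\circ\dots\circ\varphi_j(r)$, with $\varphi_i\in\Phi$ and $r\in R$, in $F$ by means of these last relators. If $\varphi_1,\dots,\varphi_j$ form a path from the initial state to the state of $r$, we obtain an element $r(u,n,y)$, and all these elements arise in this way. Otherwise we obtain $1$. By Step 3, we have constructed a finite $L$-presentation of $G_\omega$.
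\end{proof}

\end{document}
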